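\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\title{On the number of locally thinnest lattice coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sl Abstract\footnote{Math. class: Primary: 11H31, Secondary: 11H55, 52C17.}:
The number of locally thinnest lattice coverings of $\R^d$ by equal balls,
counted up to similarity, grows faster than exponentially. For every
$\epsilon>0$ it exceeds $e^{d^{3/2-\epsilon}}$ in all large dimensions $d$.}

\section{Main result}

Let $L$ be a lattice in a $d$-dimensional Euclidean space and let $\mu(L)$ be
its squared covering radius, that is, the largest squared distance from a
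point of the space to $L$. The \emph{covering density} of $L$ is
$$\Theta(L)=\kappa_d\,\mu(L)^{d/2}/\mathrm{covol}(L),$$
where $\kappa_d$ is the volume of the unit ball. A lattice is \emph{locally
thinnest} if it is a local minimum of $\Theta$ on the space of all
$d$-dimensional lattices. Barnes and Dickson \cite{BD} proved that the number
$N_d$ of similarity classes of such lattices is finite. See \cite{CS} and
\cite{SV2} for background on the covering problem.

We prove that $N_d$ grows superexponentially:

\begin{thm}\label{thmmain}
For all sufficiently large $d$ we have
$$N_d>e^{d^{3/2}/(\log d)^{19}}.$$
The inequality still holds if we count only lattices with automorphism group
$\{\pm1\}$.
\end{thm}

The first values are $N_2=N_3=1$ and $N_4=3$, and $N_5$ exceeds $200$, see
\cite{D} and \cite{SV2}. Few examples were known in high dimensions. Bleicher
\cite{Bl} and Gameckii (see \cite{SV2}) showed that Voronoi's lattice $A_d^*$
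is always locally thinnest, and Barnes and Trenerry \cite{BT} found a second
infinite series. Sch\"urmann and Vallentin \cite{SV1} showed that the Leech
lattice is locally thinnest. I know of no earlier lower bound for $N_d$ which
tends to infinity.

The criterion of \cite{BD} for local optimality requires knowing the deepest
holes of the lattice, and this makes large families hard to handle. We never
determine these holes. We show instead that $A_d^*$ lies in a basin of
$\log\Theta$ whose depth is at least a negative power of $\log d$, and that
$A_d^*$ has very many sublattices with nearly the same covering radius. Passing
to a sublattice cannot decrease the covering radius, whatever the metric. Each
of these sublattices therefore inherits the basin, which contains a local
minimum. Finally, short vectors of the dual lattices tell these minima apart.

Throughout the paper we set $n=d+1$ and $\ell=\log n$, and we assume that $n$
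exceeds a suitable absolute constant. The constants $c,C>0$ and the implied
constants are absolute.

\section{Deformations of $A_d^*$}

Let $\one=(1,\dots,1)\in\Z^n$. We work with the lattice $\Lambda=\Z^n/\Z\one$
in $V=\R^n/\R\one$. The quadratic form
$$q_0(x)=\min_{t\in\R}|x+t\one|^2=\frac1n\sum_{i<j}(x_i-x_j)^2$$
identifies $V$ with $\one^\perp$ and $\Lambda$ with $A_d^*$.

Let $\mathcal E$ be the space of real symmetric $n\times n$ matrices with zero
trace and zero row sums. We use the norm
$\|E\|=(\sum_{i,j}E_{ij}^2)^{1/2}$. For $E\in\mathcal E$ we set
$$q_E(x)=q_0(x)+x^{T}Ex=\sum_{i<j}\Big(\frac1n-E_{ij}\Big)(x_i-x_j)^2 .$$
This form on $V$ is positive definite if $\|E\|<1$. Every positive definite
form on $V$ is a positive multiple of a unique $q_E$. For a lattice
$L\subset V$, we write $\mu(L,E)$ and $\Theta(L,E)$ for the squared covering
radius and the covering density with respect to $q_E$. They are continuous in
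$E$ and satisfy
\begin{equation}\label{eqtheta}
\log\frac{\Theta(L,E)}{\Theta(L,0)}
=\frac d2\log\frac{\mu(L,E)}{\mu(L,0)}-\frac12\log\det(I+E).
\end{equation}

It is classical that $\mu(\Lambda,0)=(n^2-1)/(12n)$. This value can hardly be
lowered inside the ball of radius
$$\rho=\ell^{-17}.$$

\begin{thm}\label{thmbasin}
We have $\mu(\Lambda,E)\geq n/12-2n^{-1/2}$ for every $E\in\mathcal E$ with
$\|E\|\leq\rho$.
\end{thm}

The Delone triangulation of $A_d^*$ changes as soon as an off-diagonal entry
of $E$ reaches $1/n$. Theorem \ref{thmbasin} thus extends far beyond the
region on which this triangulation computes $\mu$.

\section{The lattices $L(a)$: Construction and Results}

Choose a prime $p$ with $n\leq p\leq2n$ and set
$$m=\lfloor\sqrt n\,\ell^{-18}\rfloor,\qquad k=\lfloor m/(16\log p)\rfloor,$$
so that $p^k\leq e^{m/16}$. Given a sequence $a=(a_1,\dots,a_n)$ of vectors in
$\F_p^k$, we denote by $L(a)\subset\Lambda$ the image of
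$$\Big\{v\in\Z^n\ \Big|\ \sum_iv_ia_i=0\Big\}.$$
It has finite index in $\Lambda$.

For $\xi\in\F_p^k$, let $\alpha_i(\xi)\in[-\frac12,\frac12]$ represent
$\langle\xi,a_i\rangle/p$ modulo $1$. We call $\xi$ \emph{biased} on a set $S$
of indices if $\sum_{i\in S}\cos2\pi\alpha_i(\xi)\geq|S|/2$. The sequence $a$
is \emph{admissible} if it has the following three properties:
\begin{enumerate}
\item[(i)] $\big|\sum_je^{2\pi\mathrm i\,\alpha_j(\xi)}\big|\leq n^{0.9}$ for
every $\xi\neq0$.
\item[(ii)] For every $\xi\neq0$, at most $3n^{0.9}$ indices $i$ satisfy
$|\alpha_i(\xi)|\leq n^{-0.1}$.
\item[(iii)] If $m\leq|S|\leq2m$, the vectors which are biased on $S$ span a
subspace of dimension at most $33\ell$.
\end{enumerate}

\begin{prop}\label{propadm}
A uniformly random sequence $a$ is admissible with probability $1-o(1)$.
\end{prop}

\begin{proof}
For $\xi\neq0$ the elements $\langle\xi,a_i\rangle$ are independent and
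uniform in $\F_p$. By Hoeffding's inequality \cite{H}, a given $\xi$ violates
(i) or (ii) with probability $O(e^{-cn^{0.8}})$, and there are fewer than
$e^{\sqrt n}$ vectors $\xi$.

By the same inequality, $\xi\neq0$ is biased on a given set of size $s$ with
probability at most $e^{-s/8}$. Linearly independent vectors $\xi$ give
independent events. Set $r=\lceil32\ell\rceil$. For $s\geq m$, the probability
that some set of size $s$ has $r$ linearly independent biased vectors is at
most $n^s(p^ke^{-s/8})^r\leq n^se^{-rs/16}\leq n^{-s}$. Summing over $s$ gives
(iii).
\end{proof}

\begin{thm}\label{thmradius}
If $a$ is admissible, then $\mu(L(a),0)\leq n/12+100\,\ell^{-36}$.
\end{thm}

The lattices $L(a)$ remain distinguishable after a deformation:

\begin{thm}\label{thmsimilar}
Let $a,a'$ be admissible and let $E,E'\in\mathcal E$ have norm at most $\rho$.
Every similarity from $(L(a),q_E)$ onto $(L(a'),q_{E'})$ is, up to sign, a
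permutation of the coordinates.
\end{thm}

\section{Proof of Theorem \ref{thmbasin}}

We show that a random Delone simplex of $A_d^*$ has a good chance of acquiring
a larger circumradius under the deformation, and that lattice points enter its
circumscribed ball by much less than this increase.

Fix $E$ with $\|E\|\leq\rho$ and set
$\sigma=(\sum_{i\neq j}E_{ij}^2)^{1/2}\leq\rho$. We may assume $\sigma>0$,
since $E=0$ otherwise.

\subsection{Gain and loss}

Put $\phi(u)=u(u-1)$. This function is non-negative on $\Z$ and satisfies
$\phi(1-u)=\phi(u)$. We consider
$$f(x)=\sum_{i<j}\Big(\frac1n-E_{ij}\Big)\phi(x_i-x_j),\qquad x\in V.$$
(See \cite{DSV} for the use of such functions in describing Delone polytopes.)
Its quadratic part is $q_E$, so that $f(x)=q_E(x-x^0)+\min_Vf$ for some
$x^0\in V$. Hence $\mu(\Lambda,E)\geq\min_\Lambda f-\min_Vf$.

We bound $\min_Vf$ by the value of $f$ at the point with coordinates $-i/n$.
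This amounts to the classical method of moments of inertia, see \cite{SV2}.
With $\theta_{ij}=|i-j|/n$ we have
$\sum_j\theta_{ij}(1-\theta_{ij})=(n^2-1)/(6n)$ for every $i$. We obtain
\begin{equation}\label{eqgainloss}
\mu(\Lambda,E)\geq\frac{n^2-1}{12n}+Y-Z,
\end{equation}
where the \emph{gain} $Y$ and the \emph{loss} $Z$ are
$$Y=-\sum_{i<j}E_{ij}\theta_{ij}(1-\theta_{ij}),\qquad Z=-\min_\Lambda f .$$

A simultaneous permutation of the rows and columns of $E$ does not change
$\mu(\Lambda,E)$. We apply a uniformly random permutation and keep the letter
$E$ for the result. Thus $Y$ and $Z$ become random variables.

\begin{prop}\label{propgain}
We have $Y\geq c\sigma-n^{-1/2}$ with probability at least $c$.
\end{prop}

\begin{prop}\label{proploss}
We have $Z\leq C\ell^4\sigma^{5/4}$ with probability $1-o(1)$, uniformly
in $E$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmbasin}]
Some permutation satisfies both inequalities. Since
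$\ell^4\sigma^{1/4}\leq\ell^{-1/4}$, it has $Y-Z\geq-n^{-1/2}$. We conclude by
(\ref{eqgainloss}).
\end{proof}

\subsection{The gain}

\begin{proof}[Proof of Proposition \ref{propgain}]
Let $\mathcal W$ be the space of symmetric matrices with zero diagonal and
zero row sums. It is the absolutely irreducible representation of the
symmetric group attached to the partition $(n-2,2)$, and its dimension is
$n(n-3)/2$. We define $\tilde E,H\in\mathcal W$ by
$$\tilde E_{ij}=E_{ij}+\frac{E_{ii}+E_{jj}}{n-2},\qquad
H_{ij}=\theta_{ij}(1-\theta_{ij})-\frac{n+1}{6n}\qquad(i\neq j).$$
The correction added to the off-diagonal part of $E$ has squared norm
$2\sum_iE_{ii}^2/(n-2)\leq1/n$. Hence $\|\tilde E\|\geq\sigma-n^{-1/2}$.
Since $\sum_{i\neq j}E_{ij}=0$ and $H\one=0$, we have
$Y=-\frac12\sum_{i,j}\tilde E_{ij}H_{ij}$. Schur's orthogonality relations and
$\|H\|^2\sim n^2/180$ give
$$\mathbb EY=0,\qquad
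\mathbb EY^2=\frac{\|\tilde E\|^2\|H\|^2}{2n(n-3)}
=\Big(\frac1{360}+o(1)\Big)\|\tilde E\|^2 .$$

We claim that $\mathbb EY^4\leq C\|\tilde E\|^4$. Let the permutation act on
$H$ instead of $\tilde E$, and expand $Y^4$ as a sum over eight indices. The
expected product of four entries of $H$ lies in $[-1,1]$ and depends only on
which indices coincide. By inclusion--exclusion, $\mathbb EY^4$ is therefore a
linear combination, with bounded coefficients, of the sums
$$\Sigma_G=\sum_\psi\ \prod_{uv\text{ edge of }G}\tilde E_{\psi(u)\psi(v)}.$$
Here $G$ is a multigraph with four edges and no isolated vertex, and $\psi$
runs over all maps from its vertices to $\{1,\dots,n\}$. If $G$ has a loop or
a vertex of degree one, then $\Sigma_G=0$. Otherwise we sum over one vertex at
a time, using the inequality
$\sum_x|g_1(x)\cdots g_j(x)|\leq\|g_1\|_2\cdots\|g_j\|_2$, valid for $j\geq2$.
This gives $|\Sigma_G|\leq\|\tilde E\|^4$ and proves the claim.

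H\"older's inequality
$\mathbb EY^2\leq(\mathbb E|Y|)^{2/3}(\mathbb EY^4)^{1/3}$ now yields
$$\mathbb E\max(Y,0)=\tfrac12\,\mathbb E|Y|\geq c\|\tilde E\|.$$
By the Paley--Zygmund inequality, after decreasing $c$, we have
$Y\geq c\|\tilde E\|$ with probability at least $c$. (This is trivial if
$\tilde E=0$.)
\end{proof}

\subsection{The loss}

We write $f_0(z)=\frac1n\sum_{i<j}\phi(z_i-z_j)$ for the undeformed function.
The \emph{cyclic distance} of two indices $i<j$ is $\min(j-i,\,n-j+i)$.

\begin{lem}\label{lempair}
If $i<j$ have cyclic distance $s$, then $s\,\phi(z_i-z_j)\leq4nf_0(z)$ for all
$z\in\Z^n$.
\end{lem}

\begin{proof}
Set $u=z_i-z_j$. There is nothing to prove if $u\in\{0,1\}$.

Suppose $u\leq-1$ and $i<b<j$. One of $z_i-z_b$ and $z_b-z_j$ is at most
$u/2$, and $\phi$ takes a value at least $\phi(u)/4$ there.

Suppose $u\geq2$. If $b<i$, the numbers $z_b-z_j$ and $1-(z_b-z_i)$ have sum
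$u+1$. If $b>j$, so do $z_i-z_b$ and $1-(z_j-z_b)$. At the larger of the two
numbers, $\phi$ is at least $(u^2-1)/4\geq\phi(u)/4$.

In both cases, counting the pair $(i,j)$ itself, we have found $s$ distinct
terms of $nf_0(z)$ which are at least $\phi(u)/4$.
\end{proof}

The next lemma is a standard device for upper tails, compare \cite{JOR}.

\begin{lem}\label{lemmoment}
Put $n$ objects in random order. Let $X=\sum_eX_e$, where each $X_e\geq0$
depends only on the positions of at most two specified objects. Suppose that
the conditional expectation of $X$, given the positions of any set of at most
$2h$ objects, never exceeds $\beta$. Then $X\leq3\beta$ with probability at
least $1-e^{-h}$.
\end{lem}

\begin{proof}
For $j<h$, conditioning on the objects involved in $X_{e_1},\dots,X_{e_j}$
gives $\mathbb E(X_{e_1}\cdots X_{e_j}X)\leq
\beta\,\mathbb E(X_{e_1}\cdots X_{e_j})$. Hence $\mathbb EX^h\leq\beta^h$, and
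Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proploss}]
Set $\eta=\sigma^{5/4}$. We proceed in five steps.

\medskip\noindent\emph{Step 1: large entries.}
Call a pair $i<j$ \emph{heavy} if $|E_{ij}|>\eta$. There are at most
$\sigma^2/\eta^2=\sigma^{-1/2}$ heavy pairs, and the sum of their $|E_{ij}|$
is at most $\sigma^2/\eta=\sigma^{3/4}$. With probability
$1-O(\sigma^{1/4})$, all heavy pairs have cyclic distance at least
$32\sigma^{3/4}n$. We assume this from now on. By Lemma \ref{lempair},
\begin{equation}\label{eqheavy}
\sum_{i<j\text{ heavy}}|E_{ij}|\,\phi(z_i-z_j)\leq\tfrac18f_0(z)
\qquad(z\in\Z^n).
\end{equation}

Let $F$ be obtained from $E$ by replacing the entries of all heavy pairs by
$0$ and adjusting the diagonal so that the row sums remain zero. Then
$|F_{ii}|\leq\rho+\sigma^{3/4}=o(1)$. We set
$$r_i=\Big(\sum_{j\neq i}F_{ij}^2\Big)^{1/2},\qquad
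\omega_i=\ell^3\min(r_i,\eta).$$
Since $r_i^2\leq\sigma^2\leq\eta$, we have
\begin{equation}\label{eqomega}
r_i^2\leq\ell^{-3}\omega_i,\qquad
|F_{ij}|\leq\ell^{-3}\omega_i\quad(j\neq i),\qquad \omega_i\leq\tfrac12 .
\end{equation}

\medskip\noindent\emph{Step 2: reduction to coordinate sum zero.}
We have $\phi(v_1-v_j)=\phi(v_j-(v_1-1))$. The value $f(v)$ is thus unchanged
if we replace $v$ by $(v_2,\dots,v_n,v_1-1)$ and shift the rows and columns of
$E$ accordingly. Every element of $\Lambda$ has a representative with
coordinate sum in $\{0,\dots,n-1\}$. It is therefore enough to bound $f(z)$
from below for $z\in\Z^n$ with $\sum_iz_i=0$, for each of the $n$ cyclic shifts
of $E$. These shifts preserve the assumption of Step 1, and each of them is
uniformly distributed. The exceptional events below have probability
$O(n^{-2})$, so we can exclude them for all shifts at once.

Let $\sum_iz_i=0$. Put $U_i=\{j\mid j<i\}$ if $z_i\geq0$ and
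$U_i=\{j\mid j>i\}$ if $z_i<0$. Expanding $f_0$ gives
$$f_0(z)=\sum_iz_i^2-\sum_i\frac{n+1-2i}{n}\,z_i
=\sum_i(z_i^2-|z_i|)+\sum_i\frac{2|U_i|+1}{n}\,|z_i| .$$
In particular, with $\delta_i=\min(2i-1,\,2n+1-2i)/n\in(0,1]$,
\begin{equation}\label{eqfzero}
f_0(z)\geq\sum_i\delta_iz_i^2 .
\end{equation}
Using $F\one=0$, we find in the same way that
$-\sum_{i<j}F_{ij}\phi(z_i-z_j)=f_1(z)+f_2(z)$, where
$$f_1(z)=\sum_iF_{ii}(z_i^2-|z_i|)-2\sum_i|z_i|\sum_{j\in U_i}F_{ij},\qquad
f_2(z)=\sum_{i\neq j}F_{ij}z_iz_j .$$
By (\ref{eqheavy}) we have $f\geq\frac78f_0-|f_1|-|f_2|$.

\medskip\noindent\emph{Step 3: the term $f_1$.}
Fix $i$ and one of the two possible sets $U=U_i$. Once we know which row lands
in position $i$, the sum $\sum_{j\in U}F_{ij}$ is the sum of a sample without
replacement from the off-diagonal entries of this row. Bernstein's inequality
holds for such samples by \cite[Theorem 4]{H}. With probability $1-O(n^{-4})$
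it gives, in view of (\ref{eqomega}),
$$\Big|\sum_{j\in U}F_{ij}\Big|\leq
\frac{|U|\,|F_{ii}|}{n-1}+Cr_i\sqrt{\frac{|U|\ell}{n}}+C\ell^{-2}\omega_i
\leq\frac{|U|}{16n}+\frac{\omega_i}{32}.$$
Assuming these $2n$ inequalities, we have for all $z$
$$|f_1(z)|\leq\tfrac1{16}f_0(z)+\tfrac1{16}\sum_i\omega_iz_i^2 .$$

\medskip\noindent\emph{Step 4: two random sums.}
Set
$$\Gamma=\sum_{i\neq j}\frac{F_{ij}^2}{(\delta_i+\omega_i)(\delta_j+\omega_j)},
\qquad\Omega=\sum_{i:\ \delta_i<\omega_i}\omega_i .$$
We apply Lemma \ref{lemmoment} with $h=\lceil2\ell\rceil$, the objects being
the rows. Each row carries its values $r$ and $\omega$ with it, whereas
$\delta$ depends on its position. Given the positions of at most $2h+1$ other
rows, a row takes each position with probability at most $2/n$. For this row,
the conditional expectation of $1/\delta$ is then $O(\ell)$, and the
conditional probability of $\delta<\omega$ is at most $4\omega$.

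Condition on the positions of a set $T$ of at most $2h$ rows. By
(\ref{eqomega}), the terms of $\Gamma$ involving no row, one row and two rows
of $T$ have total expectation $O(\ell^2\sigma^2)$, $O(h\ell\cdot\ell^{-3})$
and $O(h^2\ell^{-6})$ respectively. The conditional expectation of $\Omega$ is
at most
$$4\sum_i\omega_i^2+2h\max_i\omega_i\leq4\ell^6\sigma^2+2h\ell^3\eta
=O(\ell^4\eta).$$
With probability $1-O(n^{-2})$ we thus have $\Gamma=O(1/\ell)$ and
$\Omega=O(\ell^4\eta)$.

\medskip\noindent\emph{Step 5: conclusion.}
We use (\ref{eqfzero}) for the indices with $\omega_i\leq\delta_i$, and
$z_i^2\leq1+2(z_i^2-|z_i|)$ for the others. This gives
$\sum_i\omega_iz_i^2\leq2f_0(z)+\Omega$. By the Cauchy--Schwarz inequality,
$$|f_2(z)|\leq\Gamma^{1/2}\sum_i(\delta_i+\omega_i)z_i^2
\leq\tfrac1{16}\big(3f_0(z)+\Omega\big).$$
Step 3 gives the same bound for $|f_1(z)|$. Hence
$f(z)\geq\frac12f_0(z)-\frac18\Omega\geq-C\ell^4\eta$.
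\end{proof}

\section{Proof of Theorem \ref{thmradius}}

We fix an admissible sequence $a$ and set $M=\lfloor n^{0.99}\rfloor$. To find
a point of $L(a)$ close to a given point $x$, we round the coordinates of
$x+t\one$ for a suitable $t$. We then restore the congruences defining $L(a)$
by rounding some nearly half-integral coordinates the other way.

\subsection{Subset sums}

Our first lemma is an instance of the Hal\'asz--Montgomery inequality.

\begin{lem}\label{lembiased}
At most $8n/M$ vectors are biased on a given set $B$ with $|B|\geq M$.
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_R$ be distinct vectors which are biased on $B$. By the
Cauchy--Schwarz inequality and (i),
$$\frac{R|B|}2\leq\sum_{j\in B}\Big|\sum_{s=1}^R
e^{2\pi\mathrm i\,\alpha_j(\xi_s)}\Big|
\leq|B|^{1/2}\big(Rn+R^2n^{0.9}\big)^{1/2}.$$
Hence $R(|B|/4-n^{0.9})\leq n$.
\end{proof}

Let $S\subset B$ be sets of indices with $m\leq|S|\leq2m$ and $|B|\geq M$. We
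call $S$ \emph{good for $B$} if every non-zero $\xi$ which is biased on $B$
satisfies $|\alpha_i(\xi)|>n^{-0.1}$ for at least $m/2$ indices $i\in S$. By
(i), every such $S$ is good for $B=\{1,\dots,n\}$.

\begin{lem}\label{lemsums}
Let $S$ be good for $B$ and let $\epsilon_i=\pm1$ be arbitrary signs. Every
element of $\F_p^k$ is of the form $\sum_{i\in T}\epsilon_ia_i$ with
$T\subset B$ and $|T\setminus S|\leq2\ell^3$.
\end{lem}

\begin{proof}
Let $T_1$ be a uniformly random subset of $S$. Independently, form $T_2$ by
selecting each element of $B\setminus S$ with probability
$\lambda=\ell^3/|B|$ and conditioning on $|T_2|\leq2\ell^3$. By Chernoff's
bound, the conditioning discards probability at most $e^{-\ell^3/3}$. Let
$\chi_1,\chi_2$ be the Fourier transforms of the laws of
$\sum_{i\in T_1}\epsilon_ia_i$ and $\sum_{i\in T_2}\epsilon_ia_i$. Then
\begin{align*}
|\chi_1(\xi)|&=\prod_{i\in S}|\cos\pi\alpha_i(\xi)|,\\
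|\chi_2(\xi)|&\leq\exp\Big(-\lambda(1-\lambda)\sum_{i\in B\setminus S}
\big(1-\cos2\pi\alpha_i(\xi)\big)\Big)+2e^{-\ell^3/3}.
\end{align*}
Every $\xi\neq0$ falls under one of three cases.
\begin{enumerate}
\item $\xi$ is not biased on $S$. The inequality between the arithmetic and
geometric means gives $|\chi_1(\xi)|\leq(3/4)^{m/2}\leq e^{-m/8}$. There are
at most $p^k\leq e^{m/16}$ such vectors.
\item $\xi$ is biased on $S$ but not on $B$. The sum over $B\setminus S$ is at
least $|B|/2-4m$, so that $|\chi_2(\xi)|\leq3e^{-\ell^3/3}$. By (iii) there
are at most $p^{33\ell}=e^{O(\ell^2)}$ such vectors.
\item $\xi$ is biased on $B$. Since $S$ is good and
$|\cos\pi\alpha|\leq e^{-\alpha^2}$ for $|\alpha|\leq\frac12$, we have
$|\chi_1(\xi)|\leq\exp(-mn^{-0.2}/2)$. By Lemma \ref{lembiased} there are
$O(n^{0.01})$ such vectors.
\end{enumerate}
Thus $\sum_{\xi\neq0}|\chi_1(\xi)\chi_2(\xi)|<1$. By Fourier inversion, the
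sum over $T_1\cup T_2$ takes every value with positive probability.
\end{proof}

\subsection{Averaging along a line}

\begin{proof}[Proof of Theorem \ref{thmradius}]
Fix $x\in\R^n$ and put $D=\min_{v\in L(a)}q_0(x-v)$. Write
$x_i=u_i+\frac12-\tau_i$ with $u_i\in\Z$ and $\tau_i\in[0,1)$. Admissibility
does not depend on the order of the indices, so we may assume
$\tau_1\leq\dots\leq\tau_n$. The function
$$\Phi(t)=\sum_i\Big(\frac12-|t-\tau_i|\Big)^2$$
satisfies $\int_0^1\Phi(t)\,dt=n/12$. Given $w\in\{0,1\}^n$ and $t\in[0,1]$,
call $i$ \emph{wrong} if $w_i=0$ and $\tau_i<t$, or if $w_i=1$ and $\tau_i>t$.
Then
\begin{equation}\label{eqwrong}
|x-u-w+t\one|^2=\Phi(t)+2\sum_{i\text{ wrong}}|t-\tau_i| .
\end{equation}
The left side is a quadratic polynomial in $t$ with leading coefficient $n$
and minimum $q_0(x-u-w)$. If $u+w$ represents a point of $L(a)$, its mean over
an interval of length $y$ is therefore at least $D+ny^2/12$.

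Split $\{1,\dots,n\}$ into \emph{blocks} of between $M$ and $2M$ consecutive
indices. Split each block into \emph{windows} of between $m$ and $2m$
consecutive indices. A window is \emph{bad} if it is not good for its block.
There are $O(n^{0.01})$ blocks, each with $O(n^{0.01})$ biased vectors. By
(ii), each non-zero vector makes at most $6n^{0.9}/m$ windows bad. The number
of bad windows is thus $O(n^{0.92}/m)$.

Put $t_0=0$, $t_n=1$ and $t_j=\tau_j$ for $0<j<n$. To a block or window
$P=\{i+1,\dots,j\}$ we attach the interval $[t_i,t_j]$, of length $y_P$. We
ignore $P$ if $y_P=0$. Otherwise, let $\Delta_P$ be $D$ minus the mean of
$\Phi$ on this interval.

Start from the vector $w$ with ones exactly in the positions $1,\dots,j$. For
$t\in[t_i,t_j]$, all its wrong indices lie in $P$. Lemma \ref{lemsums}, with
the signs $1-2w_1,\dots,1-2w_n$, allows us to switch the coordinates of $w$ in
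a set $T$ so that $u+w$ represents a point of $L(a)$. Averaging
(\ref{eqwrong}) over $[t_i,t_j]$ gives
\begin{align}
\Delta_B&\leq4My_B+4\ell^3-ny_B^2/12&&\text{for every block }B,\label{eqblock}\\
\Delta_S&\leq4my_S+4\ell^3-ny_S^2/12&&\text{for every window }S,\label{eqany}\\
\Delta_S&\leq4my_S+4\ell^3y_B-ny_S^2/12&&\text{if $S$ is good for its block }B.
\label{eqgood}
\end{align}
For (\ref{eqblock}) we have applied the lemma to any window of $B$ and the set
$\{1,\dots,n\}$. For (\ref{eqany}) we have applied it to $S$ and
$\{1,\dots,n\}$, and for (\ref{eqgood}) to $S$ and $B$.

Call a block \emph{long} if $y_B\geq n^{-0.005}$. The intervals of the long
blocks and those of the windows of all other blocks partition $[0,1]$. Summing
over these sets $P$, we get
$$D-\frac n{12}=\sum_Py_P\Delta_P .$$
Long blocks have $\Delta_B\leq0$ by (\ref{eqblock}). For windows we use
$4my-ny^2/24\leq96m^2/n$. By (\ref{eqgood}), the good windows in the sum
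satisfy $\Delta_S\leq96m^2/n+4\ell^3n^{-0.005}$. By (\ref{eqany}), a bad window
satisfies
$$y_S\Big(\Delta_S-\frac{96m^2}n\Big)\leq y_S\Big(4\ell^3-\frac{ny_S^2}{24}\Big)
=O(\ell^5n^{-1/2}).$$
Altogether,
$$D-\frac n{12}\leq\frac{96m^2}n+4\ell^3n^{-0.005}
+O\Big(\frac{n^{0.92}\ell^5}{m\sqrt n}\Big)\leq100\,\ell^{-36}.$$
Since $x$ was arbitrary, the theorem follows.
\end{proof}

\section{Similar lattices}

\begin{proof}[Proof of Theorem \ref{thmsimilar}]
The dual space of $V$ is $\one^\perp\subset\R^n$. The dual lattice $L(a)^*$
consists of the vectors $y\in\one^\perp$ which are congruent modulo $\Z^n$ to
$(\alpha_1(\xi),\dots,\alpha_n(\xi))$ for some $\xi$. If $\xi\neq0$, then
$|y|^2\geq(n-3n^{0.9})n^{-0.2}>4$ by (ii). If $\xi=0$, then $y$ belongs to the
even root lattice $A_d$. A non-zero vector of $L(a)^*$ is thus either a root
of $A_d$, with $|y|^2=2$, or satisfies $|y|^2\geq4$.

The form dual to $q_E$ lies between $|y|^2/(1+\rho)$ and $|y|^2/(1-\rho)$. The
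roots are therefore exactly the non-zero vectors of $L(a)^*$ on which this
form is less than $3/2$ times its minimum. The same holds for $a'$ and $E'$.
Hence the transpose of a similarity is an automorphism of the root system
$A_d$, that is, a permutation of the coordinates up to sign.
\end{proof}

\begin{prop}\label{propcount}
There are at least $\frac12p^{kn-k^2-k-n}$ distinct lattices $L(a)$, with $a$
admissible, which are preserved by no non-trivial permutation of the
coordinates.
\end{prop}

\begin{proof}
Let $a$ be admissible. By (ii), any $n/2$ or more of its terms span $\F_p^k$.
Put $g=\sum_ia_i$ and $G=\F_p^k/\F_pg$. The preimage of $L(a)$ in $\Z^n$ is
the kernel of the surjection $\Z^n\to G$ given by the classes $\bar a_i$ of
the $a_i$. Two surjections onto $G$ with the same kernel differ by an
automorphism of $G$. There are at most $p^k$ choices for $g$, at most
$p^{k^2}$ automorphisms, and at most $p^n$ ways to lift the $\bar a_i$. Each
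lattice thus comes from at most $p^{k^2+k+n}$ admissible sequences.

By Proposition \ref{propadm}, it remains to show that only $o(p^{kn})$
admissible sequences give a lattice preserved by a permutation $\pi\neq1$. In
this case $\bar a_{\pi(i)}=\gamma\bar a_i$ for some automorphism $\gamma$ of
$G$.

If $\pi$ fixes at least $n/2$ indices, then $\gamma=1$. Hence
$a_i-a_j\in\F_pg$ for some $i\neq j$. This is one of at most $n^2p$
non-trivial linear relations, each satisfied by a fraction $p^{-k}$ of all
sequences.

Otherwise $\pi$ has at most $3n/4$ cycles. The sequence is then determined by
$\pi$, $g$, $\gamma$, one class $\bar a_i$ per cycle, and the lifts. This
leaves at most $n!\,p^{k+k^2+3kn/4+n}=o(p^{kn})$ possibilities.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}

\begin{proof}
Let $L=L(a)$ with $a$ admissible, and let $E\in\mathcal E$ have norm exactly
$\rho$. Since $L\subset\Lambda$, Theorems \ref{thmbasin} and \ref{thmradius}
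give
$$\mu(L,E)\geq\mu(\Lambda,E)\geq\frac n{12}-2n^{-1/2},\qquad
\mu(L,0)\leq\frac n{12}+100\,\ell^{-36}.$$
We have $\log(1+s)\leq s-s^2/4$ for $|s|\leq\frac12$. As $E$ has trace zero,
this implies $\log\det(I+E)\leq-\rho^2/4$. By (\ref{eqtheta}),
$$\log\frac{\Theta(L,E)}{\Theta(L,0)}\geq\frac{\ell^{-34}}8-O(\ell^{-36})>0 .$$
The minimum of $\Theta(L,\cdot)$ on the compact ball $\|E\|\leq\rho$ is
therefore attained at an interior point $E_L$. Since $\Theta$ is invariant
under scaling, $(L,q_{E_L})$ is locally thinnest among all lattices.

Let $L$ run through the lattices of Proposition \ref{propcount}. By Theorem
\ref{thmsimilar}, each $(L,q_{E_L})$ has automorphism group $\{\pm1\}$, and
each similarity class occurs at most $n!$ times. The logarithm of the number
of classes obtained is thus at least
$$(kn-k^2-k-n)\log p-\log(2\,n!)=\frac{mn}{16}-O(n\ell)
=\Big(\frac1{16}+o(1)\Big)\frac{n^{3/2}}{\ell^{18}},$$
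which exceeds $d^{3/2}/(\log d)^{19}$ for large $d$.
\end{proof}

\begin{rem}
These coverings are much thicker than $A_d^*$. The index of $L(a)$ in
$\Lambda$ is at least $p^{k-1}$. Theorem \ref{thmbasin} shows that
$\Theta(L,E_L)\geq(1-o(1))\,p^{k-1}\Theta(A_d^*)$, and
$p^{k-1}=e^{d^{1/2-o(1)}}$.
\end{rem}

\section{Improving the exponent?}

I do not know the true order of $\log N_d$, and I do not claim that the
exponent $3/2$ is optimal. The index of the lattices in Theorem
\ref{thmradius} is however close to the largest possible one:

\begin{prop}
A sublattice $L$ of $\Lambda$ with $\mu(L,0)\leq n/12+1$ has index
$e^{O(\sqrt n)}$.
\end{prop}

\begin{proof}
We have $f_0(x)=q_0(x-x^0)-(n^2-1)/(12n)$, where $x^0_i=-i/n$. Every coset of
$L$ in $\Lambda$ thus contains a point with $f_0\leq2$. By Step 2 of the proof
of Proposition \ref{proploss}, the number of such points is at most
$$n\sum_{z\in\Z^n}e^{\sqrt n\,(2-\sum_i\delta_iz_i^2)}
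\leq n\exp\Big(2\sqrt n+2\sum_{s\geq1}\sum_ie^{-\sqrt n\,\delta_is^2}\Big).$$
The inner sum over $i$ is $O(\sqrt n/s^2)$.
\end{proof}

To use sublattices of $A_d^*$ of much larger index, one would need a lower
bound for $\mu(L,E)$ which is better than $\mu(\Lambda,E)$.

\end{document}
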